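\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{question}{Question}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title{Generating the mapping class group by two torsion elements with small growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the mapping class group of a closed oriented surface can be generated by two torsion elements, of any prescribed orders other than $(2,2)$, with exponential growth rate as close to $1$ as we like. The genus runs over an arithmetic progression which depends on the orders and on the required rate. Hence the algebraic entropy of the mapping class group, although positive in each genus, has no positive lower bound independent of the genus.
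\end{abstract}

\section{Introduction}
Throughout, $\Sigma_g$ is a closed oriented surface of genus $g$ and $\M_g$ is its mapping class group.

Much work has gone into generating $\M_g$ economically. Humphries [Hu] found that the least number of Dehn twists needed is $2g+1$, and Wajnryb [Wa] found a generating pair. Brendle and Farb [BF] generated $\M_g$ by six involutions, and Korkmaz [Ko2] lowered this to three for $g\geq 8$. Korkmaz [Ko1] also gave two generators of order $4g+2$. Monden [Mo] generated $\M_g$ by three elements of order $3$ and by four elements of order $4$, and asked how few will do. Lanier [La] proved that three elements of any fixed order $k\geq 6$ suffice in large genus.

The number of generators is one measure of the size of a generating set. Another is the speed at which it fills the group. For a finite generating set $S$ of a group $G$, let $B_S(n)$ be the set of products of at most $n$ elements of $S\cup S^{-1}$. The \textit{growth rate} of $S$ and the \textit{entropy} of $G$ are
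\[
\omega(G,S)=\lim_{n\to\infty}|B_S(n)|^{1/n},\qquad \ent(G)=\inf_S\log\omega(G,S).
\]
Anderson, Aramayona and Shackleton [AAS] proved that $\ent(\M_g)>0$. Mangahas [Ma] proved a positive lower bound, depending only on $g$, for all finitely generated subgroups which are not virtually abelian. Farb [Fa] asked for explicit bounds on $\ent(\M_g)$ and for its behaviour as $g\to\infty$. The usual generating sets suggest a uniform lower bound. For instance, if $S$ contains twists $T_c,T_d$ about two curves meeting once, then $\omega(\M_g,S)\geq 2$, because $T_c$ and $T_d^{-1}$ generate a free semigroup.

We show that there is no such bound, and that it already fails for pairs of torsion elements of small order.

\begin{maintheorem}
Let $k,l\geq 2$ be integers, not both $2$, and let $\varepsilon>0$. There is an integer $M$ such that, for every $g>1$ with $g\equiv 1 \pmod M$, the group $\M_g$ is generated by a set $S$ consisting of an element of order $k$ and an element of order $l$, with
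\[
\omega(\M_g,S)<1+\varepsilon .
\]
For infinitely many $g$, such a pair can be chosen with $\log\omega(\M_g,S)\leq(\log g)^{-1/5}$.
\end{maintheorem}

\begin{corollary}
$\liminf_{g\to\infty}\ent(\M_g)=0$.
\end{corollary}

One may take two elements of order $3$, or two of order $4$, as in Monden's question, or an involution and an element of order $3$. The point of the theorem is the growth estimate. To our knowledge it was not known that $\omega(\M_g,S)$ can approach $1$ for generating sets of any kind. We determine only the lower limit in Farb's problem; the upper limit remains open (see Section 5).

The small growth comes from the estimate of Bartholdi and Erschler [BE1] for inverted orbits of Grigorchuk's group. The use of such groups to push growth rates towards $1$ goes back to Grigorchuk and de la Harpe [GH] and to Wilson [Wi]. The idea of placing the generators of a wreath product far apart in a Schreier graph is found in [BE2]. The group $\M_g$ is not a wreath product, and our main new step, in Section 3, is to generate it by boundedly many families of elements which commute as in a wreath product. In Section 4 we compress these into two generators, using the method of coset diagrams and prime cycles of Higman and Conder [Co] (see also [Ev], [TW]). As in [BF] and [Mo], conjugating a periodic map is what produces Dehn twists.

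\section{Preliminaries}
For a compact oriented surface $W$, we write $\M(W)$ for the mapping class group relative to the boundary. When $W$ is a subsurface of another surface, or is obtained by cutting one, ``$G$ contains $\M(W)$'' refers to the image of $\M(W)$. Maps are composed from right to left. The following facts are in [FM, Chapters 3--5].

\begin{lemma}\label{basic}
Let $W$ be connected, of genus at least $2$.
\begin{enumerate}
\item We have $fT_cf^{-1}=T_{f(c)}$, and twists about disjoint curves commute. If $c$ and $d$ meet once, then $T_cT_dT_c=T_dT_cT_d$ and $T_cT_d(c)=d$.
\item Any two nonseparating curves are joined by a sequence of curves in which consecutive terms meet once. The twists about nonseparating curves are conjugate and generate $\M(W)$.
\item If the genus is at least $3$, then $\M(W)$ is perfect.
\end{enumerate}
\end{lemma}

\begin{theorem}[Wajnryb {[Wa]}]\label{waj}
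If $W$ is connected and has one boundary component, then $\M(W)$ is generated by two elements.
\end{theorem}

The next two lemmas are standard. We include proofs for completeness.

\begin{lemma}\label{dual}
Let $W$ be connected, of genus at least $2$, and let $e$ and $c$ be curves meeting once. Then $\M(W)$ is generated by $T_c$ and the mapping class group of $W$ cut along $e$.
\end{lemma}
\begin{proof}
The subgroup $G$ which they generate contains $(T_eT_c)^3$, which reverses $e$. So $G$ contains the stabilizer of $e$. This stabilizer is transitive on the curves meeting $e$ once, and $T_eT_c(e)=c$. By Lemma \ref{basic}(2), $G$ is transitive on nonseparating curves. Hence $G=\M(W)$.
\end{proof}

\begin{lemma}\label{band}
Let $W$ be connected, of genus at least $2$, and let $W'$ be obtained from $W$ by attaching a band. Let $c$ be a curve which runs once along the band and meets $W$ in an arc not separating $W$. Then $\M(W)$ and $T_c$ generate $\M(W')$.
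\end{lemma}
\begin{proof}
Let $G$ be the subgroup which they generate.

Suppose first that both feet of the band lie on one boundary component of $W$. The cocore $\nu$ of the band joins two distinct boundary components of $W'$; call one of them $\partial$. Capping $\partial$ by a disc gives a surface $\widehat W$, and $\M(W)$ maps onto $\M(\widehat W)$. By the Birman exact sequence, the kernel of $\M(W')\to\M(\widehat W)$ is generated by $T_\partial$ and the maps pushing the disc along loops. Sliding $c$ along $\nu$ over $\partial$ gives a nonseparating curve $c'\subset W$. Up to a power of $T_\partial$, the element $T_cT_{c'}^{-1}$ is the push along a nonseparating simple loop of $W$ based on $\partial W$. Up to inversion, $\M(W)$ is transitive on such loops, and they generate $\pi_1(W)=\pi_1(\widehat W)$. Thus $G$ and the central element $T_\partial$ generate $\M(W')$. So $G$ is normal, and $G=\M(W')$ by Lemma \ref{basic}(2).

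Now suppose that the feet lie on different components. Let $e\subset W$ be a curve parallel to one of them and meeting $c$ once. Cut $W'$ along $e$ to get a surface $W''$. It is the union of a copy of $W$, which contains one copy $e^+$ of $e$, and a pair of pants, which contains the other copy $e^-$. Let $\nu'$ be an arc in this pair of pants from $e^-$ to $\partial W'$, disjoint from $c$. Then $W''$ is obtained from $W$ by attaching a band of the first kind, with cocore $\nu'$.

Choose curves $c_1,c_2\subset W$ such that $c_1$ meets each of $c$ and $c_2$ once and $c_2$ misses $c$. The element $(T_eT_c)^3\in G$ acts on $W''$ as the half twist which exchanges $e^+$ and $e^-$ along $c$. It takes $c_1$ to a curve which crosses $\nu'$ once and still meets $c_2$ once. The twist about this curve lies in $G$, so $G$ contains $\M(W'')$ by the first case. Lemma \ref{dual} completes the proof.
\end{proof}

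\begin{theorem}[Jordan; see {[Wl, Theorem 13.9]}]\label{jordan}
A primitive permutation group of degree at least $P+3$ which contains a cycle of prime length $P$ contains the alternating group.
\end{theorem}

Grigorchuk's group is generated by four involutions $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ acting on binary words. The element $\mathsf a$ changes the first letter, and the others are defined recursively by $\mathsf b=(\mathsf a,\mathsf c)$, $\mathsf c=(\mathsf a,\mathsf d)$, $\mathsf d=(1,\mathsf b)$. Let $X=\{0,1\}^n$ and $\rho=11\cdots1\in X$. The action on $X$ is transitive, and its Schreier graph is a path on $2^n$ vertices with loops and multiple edges [BG].

\begin{theorem}[Bartholdi--Erschler {[BE1, \S4]}]\label{inv}
There is a constant $C$, independent of $n$, such that for all $L\geq1$ and all $r_1,\dots,r_L\in\{1,\mathsf a,\mathsf b,\mathsf c,\mathsf d\}$,
\[
\#\{r_1r_2\cdots r_t(\rho): 0\leq t\leq L\}\leq CL^{0.77}.
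\]
\end{theorem}

This is their bound for the inverted orbits of the ray $111\cdots$, with exponent $0.767\ldots$, projected to words of length $n$.

\section{Generating the mapping class group by almost commuting families}
Let $\Omega_1,\Omega_2,\Omega_3$ be finite sets with at least three elements each. Put
\[
F_i=\Sym(\Omega_i),\qquad F=F_1\times F_2\times F_3,\qquad \Omega=\Omega_1\times\Omega_2\times\Omega_3,\qquad J=29 .
\]
The group $F$ acts on the triples $\p=(p_1,p_2,p_3)\in\Omega$. In this section we prove the following theorem. It is essential that $J$ does not depend on the sets $\Omega_i$.

\begin{theorem}\label{families}
There is a multiple $M$ of $|F|$, with $M\leq C|F|^5$ for an absolute constant $C$, with the following property. For every $g>1$ with $g\equiv1\pmod M$, the group $\M_g$ contains $F$ and elements $\tau_j[\p]$ $(1\leq j\leq J,\ \p\in\Omega)$ such that:
\begin{enumerate}
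\item $f\tau_j[\p]f^{-1}=\tau_j[f\p]$ for $f\in F$;
\item $\tau_j[\p]$ and $\tau_j[\p']$ always commute;
\item $\tau_j[\p]$ and $\tau_{j'}[\p']$ commute if $p_i\neq p'_i$ for all $i=1,2,3$;
\item the elements $\tau_j[\p]\tau_j[\p']^{-1}$ generate $\M_g$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the elements}
\subsubsection{The graph}
Choose two generators of each $F_i$, and list these six elements twice as $\sigma_1,\dots,\sigma_{12}$. Let $\Delta$ be the graph with vertex set $F$ and an edge from $u$ to $u\sigma_r$ for each $u$ and $r$. Its edges come in parallel pairs, which we call \textit{twins}. An embedded cycle in $\Delta$ is \textit{flat} if one of the three coordinates $u_i$ is constant on its vertices.

\begin{lemma}\label{moves}
The graph $\Delta$ can be built from one vertex by the following moves.
\begin{enumerate}
\item[(a)] Add a new vertex and a pair of twins joining it to an old vertex.
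\item[(b)] Add an edge lying on a flat cycle whose other edges are old.
\end{enumerate}
\end{lemma}
\begin{proof}
The graph $\Delta$ is a product of three graphs with vertex sets $F_i$. Let $A_i$ be a spanning tree of the $i$th one. By moves (a) we add the spanning tree
\[
(A_1\times\{1\}\times\{1\})\cup(F_1\times A_2\times\{1\})\cup(F_1\times F_2\times A_3)
\]
with its twins. If the old edges of a slice $\{u_i=\text{const}\}$ connect all its vertices, then its other edges can be added by moves (b). This applies first to the slice $\{u_3=1\}$, and then to all slices $\{u_2=\text{const}\}$ and $\{u_1=\text{const}\}$. These cover $\Delta$.
\end{proof}

Fix such a sequence of moves. Each move determines a flat cycle, which in case (a) consists of the two twins. Let $\mathcal Z$ be the set of these cycles, so that $|\mathcal Z|\leq12|F|$. For $Z\in\mathcal Z$, choose an index $i(Z)$ such that $u_{i(Z)}$ is constant on $Z$.

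\subsubsection{The surface}
Let $Y$ be a connected surface of genus $h$ with $24$ boundary components $\partial_r^{\pm}$ $(1\leq r\leq12)$. Let $B$ be the closed surface obtained by gluing $\partial_r^+$ to $\partial_r^-$. Take copies $Y_u$ $(u\in F)$ of $Y$, called \textit{sheets}, and glue $\partial_r^+\subset Y_u$ to $\partial_r^-\subset Y_{u\sigma_r}$. The result is a connected regular covering $\Sigma_g\to B$, with
\[
g=1+|F|(h+11).
\]
The deck group $F$ acts by $f(Y_u)=Y_{fu}$ and embeds in $\M_g$. The edges of $\Delta$ correspond to the circles along which the sheets are glued.

For $Z\in\mathcal Z$, draw a closed curve $d_Z$ in $B$ which crosses the circles $\partial_r^\pm$ as prescribed by the successive edges of $Z$. Begin with $h=0$. The curves consist of at most $12|F|^2$ arcs in $Y$, so they can be drawn with $O(|F|^4)$ double points. We now add handles to $Y$ in three steps.
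\begin{itemize}
\item At each double point, let one strand pass over a new handle. The curves $d_Z$ become simple and pairwise disjoint.
\item For each $Z$, add a handle joining the two sides of $d_Z$. This gives a curve $c_Z\subset Y$ which meets $d_Z$ once and misses the other $d_{Z'}$.
\item For each $i$ and each $q\in\Omega_i$, add a handle away from everything else, containing curves $\alpha_{i,q}$ and $\beta_{i,q}$ which meet once.
\end{itemize}
The genus of $Y$ is now some $h_0=O(|F|^4)$, with $h_0\geq3$. By adding further handles we obtain any $h\geq h_0$. So we may take $M=|F|(h_0+11)$.

The curve $d_Z$ has a lift $\tilde d_Z$ which follows $Z$. This lift crosses the circles of the edges of $Z$ once each, and crosses no other gluing circle. The other lifts are its translates under $F$. Along each lift, the coordinate $u_{i(Z)}$ of the sheets is constant.

\subsubsection{The elements}
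Put $\Lambda=\M(Y)$. The surface $Y$ is obtained from a subsurface of genus $h$ with one boundary component by attaching $23$ bands. By Theorem \ref{waj} and Lemma \ref{band}, $\Lambda$ has $25$ generators $\lambda_1,\dots,\lambda_{25}$. For $\varphi\in\Lambda$ and $U\subset F$, let $\varphi^U\in\M_g$ act as $\varphi$ on the sheets $Y_u$ with $u\in U$, and as the identity elsewhere.

Fix points $o_i\in\Omega_i$ and put
\[
U(\p)=\{u\in F: u_i(o_i)=p_i \text{ for } i=1,2,3\}.
\]
For $q\in\Omega_i$, define $U_{i,q}(\p)$ in the same way, but with the single point $o_i$ replaced by $q$. We define
\[
\tau_j[\p]=\lambda_j^{U(\p)}\quad(1\leq j\leq25),\qquad
\tau_{29}[\p]=\prod_{i=1}^3\prod_{q\in\Omega_i}T_{\alpha_{i,q}}^{\,U_{i,q}(\p)}.
\]
For $i=1,2,3$, let $\tau_{25+i}[\p]$ be the product of the twists about those lifts of the curves $d_Z$, with $i(Z)=i$, which run through sheets satisfying $u_i(o_i)=p_i$.

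Property (1) is clear. All elements with $j>25$ are products of twists about curves from one disjoint family, so they commute. The sets $U(\p)$ are pairwise disjoint, and this gives the rest of (2). For (3) we may assume $j\leq25$. Then $\tau_j[\p]$ is supported in the sheets of $U(\p)$. Every sheet meeting the support of $\tau_{j'}[\p']$ satisfies $u_i(o_i)=p'_i$ for at least one $i$. So the two supports are disjoint.

\subsection{Generating the Dehn twists}
Let $G$ be the group generated by the elements $\tau_j[\p]\tau_j[\p']^{-1}$.

\begin{lemma}\label{sheets}
$G$ contains $\M(Y_u)$ for every $u\in F$.
\end{lemma}
\begin{proof}
Call $U\subset F$ \textit{full} if $\varphi^U\in G$ for all $\varphi\in\Lambda$. A disjoint union of full sets is full. So is an intersection, since $[\varphi^U,\psi^V]=[\varphi,\psi]^{U\cap V}$ and $\Lambda$ is perfect.

Let $\p,\p',\p''$ be distinct and let $\varphi,\psi\in\Lambda$. Writing $\varphi$ and $\psi$ as words in the $\lambda_j$, we find in $G$ elements of the form $\varphi^{U(\p)}\varphi_1^{U(\p')}$ and $\psi^{U(\p)}\psi_1^{U(\p'')}$. Their commutator is $[\varphi,\psi]^{U(\p)}$. Hence each $U(\p)$ is full, and so is their union $F$.

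Fix $q\in\Omega_1$, and write $\alpha=\alpha_{1,q}$ and $\beta=\beta_{1,q}$. Take $\p,\p'$ with $p_2\neq p_2'$. The set
\[
V=\{u: u_2(o_2)=p_2,\ u_3(o_3)=p_3\}
\]
is full. Among the curves twisted by $\tau_{29}[\p]\tau_{29}[\p']^{-1}$, the only ones which meet a copy of $\beta$ in a sheet of $V$ are the copies of $\alpha$ in the sheets of $U_{1,q}(\p)$. Taking the commutator with $T_\beta^V$, we get
\[
[T_\alpha,T_\beta]^{U_{1,q}(\p)}\in G.
\]
Since $F$ is full, the elements $\varphi$ with $\varphi^{U_{1,q}(\p)}\in G$ form a normal subgroup of $\Lambda$. In the quotient, the twists about any two curves meeting once commute, so they are equal by the braid relation. By Lemma \ref{basic} the quotient is cyclic and perfect, hence trivial. Thus $U_{1,q}(\p)$ is full.

Taking the union over $p_2$ and $p_3$, we see that $\{u:u_1(q)=p_1\}$ is full for all $q,p_1\in\Omega_1$. The same holds for the other two factors. Every one-element subset of $F$ is an intersection of such sets.
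\end{proof}

\begin{lemma}\label{cycles}
$G$ contains the twist about $\tilde d_Z$ for every $Z\in\mathcal Z$.
\end{lemma}
\begin{proof}
Put $d=\tilde d_Z$ and $i=i(Z)$, and let $c$ be the lift of $c_Z$ which meets $d$. It lies in a sheet, so $T_c\in G$. It meets $d$ once and misses all other lifts of the curves $d_{Z'}$. Choose $\p$ such that $T_d$ occurs in $\tau_{25+i}[\p]$, and choose $\p'$ with $p_i'\neq p_i$. The element $\delta=\tau_{25+i}[\p]\tau_{25+i}[\p']^{-1}$ of $G$ sends $c$ to $T_d(c)$. Hence $T_c\delta(c)=d$, and $T_d\in G$.
\end{proof}

\subsection{Proof that the families generate}
\begin{proof}[Proof of Theorem \ref{families}]
It remains to prove (4). For a connected subgraph $\Delta'\subset\Delta$, let $\Sigma(\Delta')$ be the union of the sheets of its vertices, glued only along its edges. We show that $G$ contains $\M(\Sigma(\Delta'))$ at each stage of the construction in Lemma \ref{moves}. For one vertex this is Lemma \ref{sheets}. Suppose that it holds for $W=\Sigma(\Delta')$. Let $Z$ be the cycle of the next move, and put $d=\tilde d_Z$.

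In a move (b), two boundary circles of $W$ are glued to form a curve $e$. The curve $d$ lies in the new surface and meets $e$ once. Lemmas \ref{dual} and \ref{cycles} give the claim.

In a move (a), a sheet $V$ is glued to $W$ along two circles $e$ and $e'$. The curve $d$ meets each of $W$ and $V$ in one arc from $e$ to $e'$. Put $\eta=d\cap V$, and let $V_0$ be a regular neighborhood of $e\cup\eta\cup e'$ in $V$. By Lemmas \ref{band} and \ref{cycles}, $G$ contains $\M(W\cup V_0)$.

Up to isotopy, $V$ is obtained from $V_0$ by attaching bands one at a time, away from $e\cup e'$. Call the intermediate surfaces $V_0\subset V_1\subset\cdots$. The surface $V_t$ cut along $\eta$ is connected. The two copies of $\eta$ lie on one of its boundary components, and the feet of the next band lie on other components. So the feet can be joined to the two sides of $\eta$ by disjoint arcs. This gives a curve $c\subset V_{t+1}$ which runs once along the band and crosses $d$ exactly once. Since $d$ is a closed curve in $W\cup V_t$, the arc $c\cap V_t$ does not separate $W\cup V_t$. Also $T_c\in G$ by Lemma \ref{sheets}. By Lemma \ref{band} and induction on $t$, the group $G$ contains $\M(W\cup V)$.

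At the last stage $\Sigma(\Delta)=\Sigma_g$, so $G=\M_g$.
\end{proof}

\section{Generating the mapping class group by two elements of orders $k$ and $l$}
Fix $k$ and $l$ as in the Main Theorem. From now on, constants depend only on $k$ and $l$, and $n$ is a large integer. In the Schreier graph of $X=\{0,1\}^n$, choose a vertex $z$ at the greatest distance $R$ from $\rho$. Then $2^{n-1}\leq R<2^n$.

\subsection{Construction of elements of orders $k$ and $l$}
\subsubsection{Grafting}
Let $x$ and $y$ be permutations of a finite set with $x^k=y^l=1$, and let $p$ be a fixed point of $y$. Add $l-1$ new points, which form with $p$ an $l$-cycle of $y$. For each of them add $k-1$ further points, fixed by $y$, which form with it a $k$-cycle of $x$. We call this \textit{grafting at $p$}.

Grafting preserves the relations $x^k=y^l=1$. It inserts all $k(l-1)$ new points into the cycle of $xy$ through $p$, and leaves the other cycles of $xy$ unchanged. It increases the number of fixed points of $y$, because $(k-1)(l-1)\geq2$.

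Starting from one point and grafting repeatedly, we obtain a set $\Phi$ on which $x$ and $y$ have orders $k$ and $l$, the product $xy$ is a single cycle, and $y$ has at least $13$ fixed points. Name thirteen of them
\[
\phi_0,\ \phi_1,\ \phi_1',\ \phi_2,\ \phi_2',\ \dots,\ \phi_6,\ \phi_6'
\]
in the order in which they occur along this cycle. The number $m=|\Phi|$ is congruent to $1$ modulo $k(l-1)$. By Dirichlet's theorem we can fix distinct primes $P_1,P_2,P_3>m$ in the same residue class. None of this depends on $n$.

\subsubsection{The permutations}
Let $\mathcal X=\{1,\dots,J\}\times X\times\Z_l$, and let $\theta_0$ be the permutation which adds $1$ to the last coordinate. Define permutations $\theta_1,\dots,\theta_6$ of $\mathcal X$, which are trivial where the last coordinate is nonzero, as follows. We put $\theta_1=1$. On the points $(j,\xi,0)$, the maps $\theta_2,\dots,\theta_5$ apply $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ to $\xi$. The map $\theta_6$ cyclically permutes the $J$ points $(j,z,0)$ and fixes all others. Put
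\[
e_r=\theta_r\theta_0\theta_r^{-1}\qquad(1\leq r\leq6).
\]
Each $e_r$ has order $l$. Together they act transitively on $\mathcal X$, because $e_1=\theta_0$ and $e_1^{-1}e_r$ acts as $\theta_r^{-1}$ on the points with last coordinate $0$.

Let $\Omega_0=\Phi\times\mathcal X$, and call $\{\phi\}\times\mathcal X$ the \textit{layer} $\phi$. Let $x$ and $y$ act on $\Omega_0$ through $\Phi$, with one change: $y$ acts as $e_r$ on the layer $\phi_r$ and as $e_r^{-1}$ on the layer $\phi_r'$, for $1\leq r\leq6$. Then $x$ and $y$ still have orders $k$ and $l$. As a point travels once round $\Phi$ under $xy$, starting from the layer $\phi_0$, each $e_r$ is cancelled by the following $e_r^{-1}$. So all cycles of $xy$ on $\Omega_0$ have length $m$.

The point $p_*=(\phi_0,1,z,0)$ is fixed by $y$. For $i=1,2,3$, obtain $\Omega_i$ from $\Omega_0$ by grafting at $p_*$, and then at new points, until $P_i-m$ points have been added. We record two consequences of the construction.
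\begin{enumerate}
\item[(A)] On $\Omega_i$, the product $xy$ has one cycle $C_i$ of length $P_i$, and all its other cycles have length $m$. The set $C_i$ contains $p_*$, $yp_*$ and $xyp_*$, so it meets both $xC_i$ and $yC_i$.
\item[(B)] The group $\langle x,y\rangle$ is transitive on $\Omega_i$. This stays true if $y$ is replaced by the identity on the layer $\phi_1$, since the layer $\phi_1'$ also supplies $e_1^{\pm1}$.
\end{enumerate}

\subsubsection{The mapping classes}
Apply Theorem \ref{families} to $\Omega_1,\Omega_2,\Omega_3$, and let $g>1$ satisfy $g\equiv1\pmod M$. Acting on all three sets at once, $x$ and $y$ are elements of $F\subset\M_g$. Put
\[
\gamma_j=(\phi_1,j,\rho,0)\in\Omega_0,\qquad \bg_j=(\gamma_j,\gamma_j,\gamma_j)\in\Omega,\qquad \tau=\prod_{j=1}^J\tau_j[\bg_j].
\]
The factors of $\tau$ commute by Theorem \ref{families}(3). We define
\[
\hat y=\tau y\tau^{-1},\qquad S=\{x,\hat y\},\qquad \Gamma=\langle S\rangle .
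\]
The elements $x$ and $\hat y$ have orders $k$ and $l$.

Let $w=s_1\cdots s_L$ be a word in $x^{\pm1},y^{\pm1}$, with prefixes $w_t=s_1\cdots s_t$. Let $\hat w\in\Gamma$ be the result of replacing $y$ by $\hat y$. Since $\hat y^{\pm1}=\tau\,(y^{\pm1}\tau^{-1}y^{\mp1})\,y^{\pm1}$, Theorem \ref{families}(1) gives
\begin{equation}\label{word}
\hat w=\mu(w)\,w,
\end{equation}
where $\mu(w)$ is a product of at most $2JL$ elements $\tau_j[w_t\bg_j]^{\pm1}$, with $0\leq t\leq L$.

Define the \textit{height} of a point of $\Omega_0$ to be the distance from its $X$-coordinate to $\rho$, and give the grafted points height $R$. Each of $x^{\pm1},y^{\pm1}$ changes heights by at most $1$.

\begin{lemma}\label{short}
If $w$ has length $L<R$, then $w\bg_j=(p,p,p)$ for a point $p\in\Omega_0$ of height at most $L$ whose $\{1,\dots,J\}$-coordinate is $j$. The elements $\tau_j[w\bg_j]$, for all $j$ and all words $w$ of length less than $R$, commute with each other.
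\end{lemma}
\begin{proof}
The grafts and $\theta_6$ affect only points of height $R$, while $\gamma_j$ has height $0$. This gives the first statement. The second follows from Theorem \ref{families}(2) and (3).
\end{proof}

\subsection{Generating the alternating groups}
For $U\subset\Omega_i$ we regard $\Alt(U)$ as a subgroup of $F_i\subset\M_g$.

\begin{lemma}\label{alt}
If $n$ is large, then $\Gamma$ contains $\Alt(\Omega_i)$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
Let $\pi$ be the word $(xy)^{mP_1P_2P_3/P_i}$. By (A), it acts on $\Omega_i$ as a $P_i$-cycle with support $C_i$, and it acts trivially on the other two sets. Let $\Pi\subset F_i$ be generated by the words $v\pi v^{-1}$, where $v$ has length at most $3$.

Let $U_t$ be the union of the sets $vC_i$ with $v$ of length at most $t$. By (B), and since $\Omega_i$ is large, $U_0\subsetneq U_1\subsetneq U_2\subsetneq U_3$. Hence $|U_3|\geq P_i+3$. By (A), the supports $vC_i$ of the generators of $\Pi$ form a connected family, so $\Pi$ is transitive on $U_3$. A cycle of prime length cannot move a block of size greater than one, so its support lies in a single block. It follows that $\Pi$ is primitive on $U_3$. By Theorem \ref{jordan}, $[\Pi,\Pi]=\Alt(U_3)$.

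The words $w=v\pi v^{-1}$ have length at most a constant $L_0$, and the points of $U_3$ have height at least $R-P_i-3$. Take $n$ so large that $R-P_i-3>L_0$. By Lemma \ref{short} and Theorem \ref{families}(1), the elements $\mu(w)$ commute with each other and with $\Pi$. By (\ref{word}), the commutator subgroup of the group generated by the elements $\hat w$ is therefore $[\Pi,\Pi]$. Thus $\Alt(U_3)\subset\Gamma$.

Let $U\supset U_3$ be a maximal subset of $\Omega_i$ with $\Alt(U)\subset\Gamma$. Recall that the alternating groups of two intersecting sets, each of size at least $3$, generate the alternating group of the union. Since $xU$ meets $U$, we get $xU=U$.

Let $U'$ be the part of $U$ outside the layer $\phi_1$. It contains $p_*$ and the grafted points, so $|U'|\geq3$ and $yU'$ meets $U$. The layer $\phi_1$ is $y$-invariant and contains every $\gamma_j$. Hence $\tau$ commutes with $\Alt(U')$ and $\Alt(yU')$, and
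\[
\Alt(yU')=\hat y\Alt(U')\hat y^{-1}\subset\Gamma .
\]
Therefore $yU'\subset U$. Now (B) shows that $U=\Omega_i$.
\end{proof}

\subsection{Proof that two elements generate}
\begin{theorem}\label{gen}
If $n$ is large, then $x$ and $\hat y$ generate $\M_g$.
\end{theorem}
\begin{proof}
Fix $i$ and $j$. Let $f\in\Alt(\Omega_i)$ be a $3$-cycle which moves $\gamma_j$ and two points outside the layer $\phi_1$. The point $y^{-1}\gamma_j=(\phi_1,j,\rho,-1)$ is none of the $\gamma_{j'}$. So $y^{-1}fy$ fixes every $\bg_{j'}$ and commutes with $\tau$. Also $f$ commutes with all factors of $\tau$ except the $j$th. Hence
\[
\hat y\,(y^{-1}fy)\,\hat y^{-1}f^{-1}=\tau f\tau^{-1}f^{-1}=\tau_j[\bg_j]\,\tau_j[f\bg_j]^{-1}.
\]
The left side lies in $\Gamma$ by Lemma \ref{alt}. The triples $\bg_j$ and $f\bg_j$ differ only in the $i$th coordinate. Conjugating by $\Alt(\Omega_1)\times\Alt(\Omega_2)\times\Alt(\Omega_3)$, we find that $\tau_j[\p]\tau_j[\p']^{-1}\in\Gamma$ whenever $\p$ and $\p'$ differ in one coordinate. Products of these give all pairs $\p,\p'$. By Theorem \ref{families}(4), $\Gamma=\M_g$.
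\end{proof}

\subsection{Proof that the growth is small}
\begin{lemma}\label{few}
There is a constant $C_1$ such that, for each $j$ and each word $w$ of length at most $L$, where $1\leq L<R$, the triples $w_t\bg_j$ take at most $C_1L^{0.77}$ values.
\end{lemma}
\begin{proof}
By Lemma \ref{short} it is enough to count the points $w_t\gamma_j\in\Omega_0$. Put $V=\Phi\times\Z_l$, and write the points with $\{1,\dots,J\}$-coordinate $j$ as pairs $(v,\xi)\in V\times X$. On the points of height less than $R$, each letter $s\in\{x^{\pm1},y^{\pm1}\}$ acts by a formula
\[
s(v,\xi)=(\bar sv,\ s_v\xi),
\]
where $\bar s$ is a permutation of $V$ and $s_v\in\{1,\mathsf a,\mathsf b,\mathsf c,\mathsf d\}$.

Write $\gamma_j=(v_*,\rho)$ and fix $v\in V$. For each $t$ put $v_t=\bar w_t^{-1}v$ and $r_t=(s_t)_{v_t}$, where $\bar w_t=\bar s_1\cdots\bar s_t$. Note that $\bar s_tv_t=v_{t-1}$. If $w_t\gamma_j$ has first coordinate $v$, then $v_t=v_*$, and therefore
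\[
w_t\gamma_j=(v,\ r_1r_2\cdots r_t(\rho)).
\]
By Theorem \ref{inv}, there are at most $CL^{0.77}$ such points for each of the $ml$ values of $v$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $n$ large, so that $S$ generates $\M_g$ by Theorem \ref{gen}. Put $L=R-1$ and $K=\lceil JC_1L^{0.77}\rceil$. Let $w$ be a word of length at most $L$. By Lemma \ref{short}, the factors of $\mu(w)$ commute. By Lemma \ref{few}, at most $K$ different pairs $(j,\p)$ occur among them. Collecting equal factors, we see that $\mu(w)$ lies in the set
\[
E=\bigl\{\tau_{j_1}[\p_1]^{a_1}\cdots\tau_{j_K}[\p_K]^{a_K}:\ 1\leq j_r\leq J,\ \p_r\in\Omega,\ |a_r|\leq2L\bigr\}.
\]
This set is invariant under conjugation by $F$, and $|E|\leq(J|\Omega|(4L+1))^K$.

By (\ref{word}), $B_S(L)\subset EF$. Since $F$ normalizes $E$, it follows that $B_S(qL)\subset E^qF$ for all $q\geq1$. Thus $|B_S(qL)|\leq|E|^q|F|$. Let $q\to\infty$, and use that $L$ and each $|\Omega_i|$ are within a constant factor of $2^n$. We obtain
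\begin{equation}\label{rate}
\log\omega(\M_g,S)\leq\frac{K\log\bigl(J|\Omega|(4L+1)\bigr)}{L}\leq C_2\,n\,2^{-0.23n}.
\end{equation}
The right side does not depend on $g$, and it tends to $0$ as $n\to\infty$. This proves the first statement.

For the second, take $g=M+1$. Then $g>|F|$, so these genera are unbounded. Since $M\leq C|F|^5$, we have $\log g\leq C_3n2^n$. As $0.23>1/5$, the right side of (\ref{rate}) is at most $(\log g)^{-1/5}$ for all large $n$.
\end{proof}

The Corollary follows at once.

\section{Remarks}
\subsection{Free subsemigroups and quotients}
If two elements of $B_S(r)$ generate a free semigroup, then $\omega(G,S)\geq2^{1/r}$. So for infinitely many $g$, the group $\M_g$ has a generating pair for which no two words of length less than $(\log2)(\log g)^{1/5}$ generate a free semigroup. In particular, the dependence on the surface in the theorem of Mangahas [Ma] cannot be removed, even for generating pairs of the whole group.

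Growth rates do not increase on passing to a quotient. Hence our bounds also hold for the image of $S$ in $\mathrm{Sp}(2g,\Z)$, and in every other quotient of $\M_g$.

\subsection{Lower bound}
The number of generators in the Main Theorem is minimal, since $\M_g$ is not cyclic. The orders $(2,2)$ must be excluded, since $\M_g$ is not dihedral. By [AAS], the genus has to grow as $\varepsilon\to0$.

Our proof needs a large finite group to act freely on $\Sigma_g$, and this forces $g-1$ to be highly divisible. It gives no information about the remaining genera.

\begin{question}
Does $\ent(\M_g)$ tend to $0$ as $g\to\infty$ through all integers, or is it bounded away from $0$ when, for example, $g-1$ is prime?
\end{question}

\begin{thebibliography}{AAS}
\bibitem[AAS]{AAS} J. W. Anderson, J. Aramayona and K. J. Shackleton, Uniformly exponential growth and mapping class groups of surfaces, Contemp. Math. 432 (2007).
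\bibitem[BE1]{BE1} L. Bartholdi and A. Erschler, Growth of permutational extensions, Invent. Math. 189 (2012).
\bibitem[BE2]{BE2} L. Bartholdi and A. Erschler, Imbeddings into groups of intermediate growth, Groups Geom. Dyn. 8 (2014).
\bibitem[BF]{BF} T. E. Brendle and B. Farb, Every mapping class group is generated by 6 involutions, J. Algebra 278 (2004).
\bibitem[BG]{BG} L. Bartholdi and R. I. Grigorchuk, On the spectrum of Hecke type operators related to some fractal groups, Proc. Steklov Inst. Math. 231 (2000).
\bibitem[Co]{Co} M. D. E. Conder, Generators for alternating and symmetric groups, J. London Math. Soc. 22 (1980).
\bibitem[Ev]{Ev} B. Everitt, Alternating quotients of Fuchsian groups, J. Algebra 223 (2000).
\bibitem[Fa]{Fa} B. Farb, Some problems on mapping class groups and moduli space, Proc. Sympos. Pure Math. 74 (2006).
\bibitem[FM]{FM} B. Farb and D. Margalit, A primer on mapping class groups, Princeton Univ. Press, 2012.
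\bibitem[GH]{GH} R. Grigorchuk and P. de la Harpe, Limit behaviour of exponential growth rates for finitely generated groups, Monogr. Enseign. Math. 38 (2001).
\bibitem[Hu]{Hu} S. P. Humphries, Generators for the mapping class group, Lecture Notes in Math. 722, Springer, 1979.
\bibitem[Ko1]{Ko1} M. Korkmaz, Generating the surface mapping class group by two elements, Trans. Amer. Math. Soc. 357 (2005).
\bibitem[Ko2]{Ko2} M. Korkmaz, Mapping class group is generated by three involutions, Math. Res. Lett. 27 (2020).
\bibitem[La]{La} J. Lanier, Generating mapping class groups with elements of fixed finite order, J. Algebra 511 (2018).
\bibitem[Ma]{Ma} J. Mangahas, Uniform uniform exponential growth of subgroups of the mapping class group, Geom. Funct. Anal. 19 (2010).
\bibitem[Mo]{Mo} N. Monden, Generating the mapping class group by torsion elements of small order, arXiv:0911.5080.
\bibitem[TW]{TW} M. C. Tamburini and J. S. Wilson, On the $(2,3)$-generation of automorphism groups of free groups, Bull. London Math. Soc. 29 (1997).
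\bibitem[Wa]{Wa} B. Wajnryb, Mapping class group of a surface is generated by two elements, Topology 35 (1996).
\bibitem[Wi]{Wi} J. S. Wilson, On exponential growth and uniformly exponential growth for groups, Invent. Math. 155 (2004).
\bibitem[Wl]{Wl} H. Wielandt, Finite permutation groups, Academic Press, 1964.
\end{thebibliography}
\end{document}
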